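# Bayesian Leave-One-Out Cross-Validation Is Consistent for Log-Concave Models in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian models are routinely compared by leave-one-out cross-validation (LOO), on the premise that the LOO score is close to the predictive performance of the fitted model. The standard justifications assume a fixed dimension, or strong convexity together with conditions on the covariates. We prove that log-concavity is enough. Take any log-concave prior, any bounded log-concave likelihood, and any data distribution under which the log loss of a posterior draw has a bounded fourth moment. Then the mean squared error of LOO, averaged over any growing window of sample sizes, tends to zero. The bound is uniform over models, allows infinite dimension and arbitrary misspecification, and needs no curvature. The result fails without the averaging, without log-concavity, and for plug-in prediction. No polynomial rate is possible in general, but curved likelihoods with well-behaved importance weights give the root-$n$ rate.

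## 1 INTRODUCTION

To choose between Bayesian models by how well they predict, we need an estimate of predictive performance that remains valid when the models are large and wrong. Let $y_1,\dots,y_n$ be independent draws from an unknown distribution $p_t$. The usual target is the expected log predictive density (elpd) of the fitted model,
$$
\overline{\mathrm{elpd}}_n=\int \log p(\tilde y\mid y_{1:n})\,p_t(d\tilde y).
$$
This is a random quantity, since it depends on the observed data.

### 1.1 Leave-one-out cross-validation

LOO estimates the elpd by
$$
\overline{\mathrm{elpd}}_{\mathrm{loo},n}=\frac1n\sum_{i=1}^n\pi_i,\qquad \pi_i=\log p(y_i\mid y_{-i}).
$$
We study its error
$$
e_n=\overline{\mathrm{elpd}}_{\mathrm{loo},n}-\overline{\mathrm{elpd}}_n .
$$
The mean of the LOO score is exactly $\mathbb E\,\overline{\mathrm{elpd}}_{n-1}$. However, each $\pi_i$ depends on all the data, so the score need not concentrate. We will see that $e_n$ can stay away from zero even when the log-likelihood is bounded.

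### 1.2 LOO for Large Data

Much work concerns the computation of the $\pi_i$, mainly by importance sampling (Vehtari et al., 2017; Silva and Zanella, 2022; Vehtari and Bockting, 2026). Magnusson et al. (2020) combine cheap surrogates with subsampling through the difference estimator, which makes LOO comparison practical for millions of observations. Their consistency results assume a correctly specified model of fixed dimension that satisfies the Bernstein–von Mises theorem.

The statistical theory has a similar scope. Watanabe (2010) treats fixed finite-dimensional models, including singular ones. Sivula et al. (2020) study the error in elpd differences, with detailed results for normal linear regression. In applications, larger data sets usually come with larger models, and the posterior need not concentrate.

### 1.3 LOO for Large Models

LOO is consistent for procedures that are *stable* under deletion of an observation (Rogers and Wagner, 1978; Bousquet and Elisseeff, 2002; Lei, 2025). The difficulty is to prove stability. In high dimensions this has been done for penalized point estimators, using strong convexity and conditions on the covariates (Rahnama Rad et al., 2020; Zou et al., 2026). Xu et al. (2019) single out consistent risk estimation with imperfect models and dependent features as a main open question.

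For posteriors, Sáenz and Sur (2026) analyze high-dimensional generalized linear models with strongly log-concave priors. The closest work to ours is that of Barbier et al. (2020), who prove asymptotic decorrelation for general log-concave Gibbs measures. Unless the measure is already sufficiently strongly log-concave, their conclusions concern a version with a small Gaussian regularizer added. Such a regularizer can change the correlations of the measure completely, so the conclusions do not pass directly to the model that was fitted.

### 1.4 Contributions and Limitations

We prove that log-concave Bayesian models are stable without any regularizer, and hence that LOO is uniformly consistent for them (Theorem 1). The only condition on the data is a moment bound on the loss. To our knowledge, this is the first such guarantee with no assumption on dimension, design, curvature, smoothness or correct specification.

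We extend the theorem to hierarchical models (Proposition 2) and give a condition for the root-$n$ rate (Proposition 3). We also show that the estimator of Magnusson et al. (2020) inherits the guarantee, with a subsample size and a number of draws that depend on neither $n$ nor the dimension (Proposition 4).

The general theorem averages over sample sizes, and its rate is very slow. Section 3 shows that averaging is necessary and that no rate better than a power of $1/\log n$ is possible. We do not determine the exact rate. The hierarchical result assumes that one observation has little effect on the hyperparameters.

## 2 MODEL COMPARISON USING LOO IN ANY DIMENSION

### 2.1 Log-Concave Models

Let $\Theta$ be a convex Borel subset of a separable Banach space, and let $\ell(\theta,y)=-\log p(y\mid\theta)$ be jointly measurable. In regression, $y$ includes the covariates and $p(y\mid\theta)$ is the conditional density of the response. We use three assumptions.

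- **(i)** The prior $\Pi$ is log-concave. That is, $\Pi(A)\ge\Pi(A_0)^{1-t}\Pi(A_1)^t$ for $0<t<1$ and Borel sets with $(1-t)A_0+tA_1\subseteq A$.
- **(ii)** For $p_t$-almost every $y$, the function $\ell(\cdot,y)$ is convex, with values in $[0,\infty)$.
- **(iii)** $\mathbb E\,\ell(\theta,\tilde y)^4\le B$, where $\theta\sim p(\cdot\mid y_{1:n})$ and $\tilde y\sim p_t$ is a new observation.

Any bounded density can be rescaled so that $\ell\ge0$, and this does not change $e_n$.

Assumption (i) covers Gaussian process priors (Borell, 1974), Laplace priors, and their restrictions to convex sets such as shape constraints. Assumption (ii) covers logistic, probit, multinomial and Poisson regression, Gaussian and quantile regression with a given scale, and mixtures of given bounded densities with unknown weights. Assumption (iii) limits only the size of the loss. It holds, for example, if $\ell(\theta,y)\le b(y)$ with $\mathbb E\,b(y)^4\le B$.

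We measure stability by the effect of one observation on the score of another:
$$
\Delta_n=\log p(y_1\mid y_{2:n})-\log p(y_1\mid y_{3:n}).
$$

### 2.2 Summary of Approach

Since $e^{-\pi_j}$ is the posterior mean of $e^{\ell(\theta,y_j)}$, Jensen's inequality shows that conditioning the posterior on extra information raises $\pi_j$ on average. This gain measures posterior dependence. We show that it is small in five steps.

1. We add an independent exponential variable to each loss, which makes the vector of losses log-concave. We then perturb the model by a small quadratic term.
2. We show that conditioning on some of these variables leaves the others at least as dispersed in the original model as in the perturbed one, up to a small error.
3. We show that the conditioning has almost no effect in the perturbed model.
4. We show that, on average over $n$, the perturbation cannot raise the LOO score appreciably. This leaves no room for a gain in the original model.
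5. We deduce that $\Delta_n$ is small.

Several ingredients are borrowed. The exponential variables are those of slice sampling (Damien et al., 1999), and a quadratic perturbation is used by Barbier et al. (2020). Step 2 adapts known entropy estimates for the Knothe map (Cordero-Erausquin and Gozlan, 2014). Conditioning on a few coordinates follows Montanari (2008). Step 4 telescopes log marginal likelihoods, as in Aizenman et al. (2003) and Fong and Holmes (2020). The new part is the comparison that carries stability back to the unperturbed model.

### 2.3 Asymptotic Properties

All proofs are in the supplementary material.

**Theorem 1.** *Let $3\le W\le N$. Assume (i) and (ii), and assume (iii) for $N-2\le n\le N+W+1$. Then*
$$
\frac1W\sum_{n=N+1}^{N+W}\big(\mathbb E e_n^2+\mathbb E\Delta_n^2\big)\le \frac{C}{(\log\log W)^{1/8}},
$$
*where $C$ depends only on $B$. If (iii) is replaced by $\mathbb E\,e^{2\lambda\ell(\theta,\tilde y)}\le B$ for some $\lambda\in(0,1]$, the bound improves to $C(\log W)^{-\lambda/160}$, where $C$ depends only on $B$ and $\lambda$.*

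The model and $p_t$ may change with $N$ in any way, and $W$ may grow as slowly as we like. For any fixed tolerance, LOO is therefore accurate at all but a vanishing fraction of the sample sizes in every long window. For a fixed model satisfying (iii) at all $n$, we get $\mathbb E e_n^2\to0$ along a set of sample sizes of density one.

Hierarchical models are often log-concave once the hyperparameters $\tau$ are fixed. For these, instability can only enter through $\tau$.

**Proposition 2.** *Let the parameter be $(\tau,\theta)$, with $\tau$ in a standard Borel space. Assume (i) and (ii) conditionally on each $\tau$, and the moment assumption of Theorem 1 for the full model. Let $\kappa$ be the average over $N\le n\le N+W+1$ of*
$$
\kappa_n=\mathbb E\,\mathrm{TV}\big(p(\tau\mid y_{1:n}),\,p(\tau\mid y_{1:n-1})\big).
$$
*If $\kappa\le1/3$, the bounds of Theorem 1 hold with $W$ replaced by $\min(W,1/\kappa)$ on the right-hand side.*

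Curvature in the likelihood gives a fast rate at every sample size.

**Proposition 3.** *Assume (i), and let $\ell(\theta,y)=\psi_y(x_y(\theta))$, where $x_y$ is continuous and linear and $\psi_y\ge0$ is $C^2$ with $\psi_y''>0$. Write $w_i=1/p(y_i\mid\theta)$ and*
$$
\beta_i=\frac{\mathbb E\big[w_i^2\,(\psi_{y_i}')^2/\psi_{y_i}''\mid y_{1:n}\big]}{\mathbb E[w_i\mid y_{1:n}]^2}.
$$
*If $\mathbb E\pi_1^2\le K$ and $\mathbb E[\beta_1^2(1+\pi_1^2)]\le K$ at sample sizes $n\ge2$ and $n+1$, then $\mathbb Ee_n^2\le18K/(n-1)$.*

The quantity $\beta_i$ is a weighted second moment of the usual importance ratios. For logistic regression, $(\psi')^2/\psi''=w_i-1$.

### 2.4 Computational Cost

Take $S\ge2$ independent draws $\theta_s$ from the full posterior and set
$$
\hat\pi_i=-\log\Big(\frac1S\sum_{s=1}^S\frac1{p(y_i\mid\theta_s)}\Big).
$$
Let $\tilde\pi_i$ be surrogates, and let $\mathcal S$ be a simple random subsample of size $m$, drawn independently of everything else. The difference estimator is
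$$
\widehat{\mathrm{elpd}}_n=\frac1n\sum_{i=1}^n\tilde\pi_i+\frac1m\sum_{j\in\mathcal S}(\hat\pi_j-\tilde\pi_j).
$$

**Proposition 4.** *Assume $\ell\ge0$, (iii) at sample size $n-1$, and $\mathbb E\tilde\pi_i^2\le B$ for all $i$. Then*
$$
\mathbb E\big|\widehat{\mathrm{elpd}}_n-\overline{\mathrm{elpd}}_n\big|\le\mathbb E|e_n|+Cm^{-1/2}+C(\log S)^{-3},
$$
*where $C$ depends only on $B$.*

The surrogates need not converge to the $\pi_i$. With $\tilde\pi_i=0$, the cost after fitting is $mS$ likelihood evaluations.

Choosing the model with the largest estimate loses at most twice the largest estimation error. For a fixed number of log-concave models, the expected loss in elpd therefore tends to zero, on average over the window, as $W,m,S\to\infty$.

## 3 EXAMPLES

The following examples show the limits of Theorem 1. In each, the response is binary with success probability $e^{-\ell}$, and the observed response is always a success.

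### 3.1 Role of the Assumptions

Some sample sizes must be excluded. Let $\ell(\theta,y)=\theta$ on $[0,1]$, with prior density proportional to $e^{N\theta}$. At $n=N$ the posterior is uniform, and $e_N=1-2\log(e-1)\ne0$ for every $N$.

The theorem also needs both log-concavity and integration over the posterior.

**Proposition 5.** *Let $y$ be uniform on $\{-1,1\}^J$, and let $\ell(\theta,y)=1-\theta^\top y\in[0,2]$ on the probability simplex. There is $c_0>0$ such that, for large $N$, a suitable $J$, and all $n\in[N,2N]$, we have $\mathbb P(e_n\ge c_0)\ge1/2$ in each of these cases:*

*(a) the prior is uniform on the vertices of the simplex;*

*(b) the prior is uniform on the simplex, but every predictive density is replaced by the likelihood at the corresponding posterior mode.*

With the prior in (b) and the Bayesian predictive density, Theorem 1 applies.

### 3.2 No Polynomial Rate

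**Proposition 6.** *There are absolute constants $B,c_0>0$ with the following property. For every large $N$, some finite-dimensional model and data distribution satisfy (i)–(iii) at all sample sizes, and*
$$
\mathbb E|e_n|\ge c_0(\log N)^{-9}\qquad\text{for all }n\in[N,2N].
$$

The proof builds a log-concave model whose marginal likelihood encodes the parity of the number of distinct covariate values observed in a given set.

## 4 Conclusions

For log-concave Bayesian models with losses of moderate size, LOO estimates the elpd consistently at almost all sample sizes, whatever the dimension and the misspecification. Subsampling and importance sampling preserve this property.

Three questions remain open. The first is the exact worst-case rate, which lies between the bounds of Theorem 1 and Proposition 6. The second is whether bounded log-likelihoods give a polynomial rate. The third is which hierarchical models satisfy the condition of Proposition 2 automatically.

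# SUPPLEMENTARY MATERIAL

## Proofs

We write $\mu(g)$ for an integral, $\mu^v$ for the law of $v$ under $\mu$, and $\mu^{u|v}$ for a conditional law. The quadratic Wasserstein distance is $d_2$, and $\|\cdot\|$ is the norm of $L^2(0,1)$.

We use three standard facts. The first is due to Prékopa (1973). For the other two, see Bobkov and Ledoux (2000).

- **Prékopa's theorem.** Marginals of log-concave functions are log-concave.
- **Talagrand's inequality.** If the density of $\nu$ is $e^{-\delta|u|^2}$ times a log-concave function, then $d_2^2(\nu',\nu)\le\mathrm{KL}(\nu'\|\nu)/\delta$ for all $\nu'$.
- **The Brascamp–Lieb inequality.** If a probability measure on $\mathbb R^n$ is $e^{-\sum_i\psi_i(z_i)}$ times a log-concave measure, with $\psi_i''>0$, then $\operatorname{Var}g\le\mathbb E\sum_i(\partial_ig)^2/\psi_i''$ for integrable $C^1$ functions $g$.

### Three lemmas

The first lemma is the classical stability argument; compare Zou et al. (2026, Section 2.3).

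**Lemma 7.** *For any Bayesian model with square-integrable scores,*
$$
\mathbb Ee_n^2\le2\big(\mathbb E\pi_1^2/n+\mathbb E\Delta_n^2+\mathbb E\Delta_{n+1}^2\big).
$$

*Proof.* Let $r_i=\mathbb E[\pi_i\mid y_{-i}]$ and $g_i=\pi_i-r_i$. Define $g_1'$ and $g_2'$ in the same way, but with training set $y_{3:n}$. Integrating over $y_1$ or $y_2$ gives $\mathbb Eg_1g_2'=\mathbb Eg_1'g_2=\mathbb Eg_1'g_2'=0$. Hence
$$
\mathbb Eg_1g_2=\mathbb E(g_1-g_1')(g_2-g_2')\le\mathbb E\Delta_n^2,
$$
and so $\mathbb E(n^{-1}\sum_i g_i)^2\le\mathbb E\pi_1^2/n+\mathbb E\Delta_n^2$. Jensen's inequality gives $\mathbb E(r_i-\overline{\mathrm{elpd}}_n)^2\le\mathbb E\Delta_{n+1}^2$. The two bounds give the claim. ∎

Let $p$ and $q$ be log-concave densities on $\mathbb R^k$, and let $t$ be uniform on $(0,1)^k$. Define $X_j$ recursively as the $t_j$-quantile of coordinate $j$ under $p$, given that the earlier coordinates equal $X_{<j}$. Define $Y_j$ in the same way from $q$. Then $X\sim p$ and $Y\sim q$. This is the Knothe coupling. The derivatives $X_j'=\partial X_j/\partial t_j$ and $Y_j'=\partial Y_j/\partial t_j$ are positive and continuous in $t_j$, because a log-concave density is positive and continuous inside its support.

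**Lemma 8.** $\sum_{j=1}^k\mathbb E(1-X_j'/Y_j')_+^2\le4\,\mathrm{KL}(q\|p)$.

*Proof.* We have $p(X)\prod_jX_j'=q(Y)\prod_jY_j'=1$. Let $Z=(X+Y)/2$. Each $Z_j$ depends only on $t_1,\dots,t_j$ and increases in $t_j$. Integrating over $t_k,\dots,t_1$ in turn gives $\mathbb E[p(Z)\prod_jZ_j']\le1$. Since $p(Z)\ge\sqrt{p(X)p(Y)}$,
$$
\mathbb E\bigg[\sqrt{\frac{p(Y)}{q(Y)}}\prod_j\frac{X_j'+Y_j'}{2\sqrt{X_j'Y_j'}}\bigg]\le1 .
$$
By Jensen's inequality, $\sum_j\mathbb E\,c(X_j'/Y_j')\le\frac12\mathrm{KL}(q\|p)$, where
$$
c(r)=\log\frac{1+r}{2\sqrt r}=-\frac12\log\Big(1-\frac{(1-r)^2}{(1+r)^2}\Big)\ge\frac{(1-r)_+^2}8 .\qquad∎
$$

Fix $\alpha\in(0,1/4)$. For a law $a$ with quantile function $X$, define
$$
\Psi(a)=\frac1\alpha\int_{1-2\alpha}^{1-\alpha}\big(X(t)+\log(1-t)\big)\,dt .
$$

**Lemma 9.** *Let $a$ and $b$ be log-concave densities on $[0,\infty)$ with quantile functions $X$ and $Y$. Then $|\Psi(a)-\Psi(b)|\le\alpha^{-1/2}d_2(a,b)$, and*
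$$
\Psi(a)-\Psi(b)\ge\int_0^1(X-Y)-\sqrt{2\alpha}\,\|X\|-(2/\alpha)^{3/2}\,\|Y\|\,\|(1-X'/Y')_+\| .
$$

*Proof.* The first claim follows from $d_2(a,b)=\|X-Y\|$ and Cauchy–Schwarz. For the second, let $D=X-Y$ and $t\in[1-2\alpha,1-\alpha]$. Then
$$
D(t)-\int_0^1D=\int_0^trD'(r)\,dr-\int_t^1\big(D(r)-D(t)\big)\,dr .
$$
Since $Y$ increases and $X\ge0$, the last integral is at most $\int_t^1X\le\sqrt{2\alpha}\|X\|$.

The distribution function of $b$ is log-concave, so $rY'(r)$ is nondecreasing. For $r\le1-\alpha$ this gives
$$
rY'(r)\le\frac2\alpha\int_{1-\alpha}^{1-\alpha/2}Y'\le\frac2\alpha\,Y(1-\alpha/2)\le(2/\alpha)^{3/2}\|Y\| .
$$
Now use $D'\ge-Y'(1-X'/Y')_+$ and average over $t$. ∎

### Proof of Theorem 1

Let $\varphi(x)=x^2$ for the first statement and $\varphi(x)=e^{\lambda x}$ for the second. In both cases $\varphi$ is convex and increasing on $[0,\infty)$, $x^2\le C\varphi(x)$, and the moment assumption reads $\mathbb E\varphi(\ell(\theta,\tilde y))^2\le B$. Constants $C$ depend only on $B$ and $\lambda$.

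Write $\ell_i=\ell(\theta,y_i)$. Let $\mu$ be the posterior, and let $\mu_{-i}$ be the posterior without $y_i$. The density $d\mu/d\mu_{-i}=e^{-\pi_i-\ell_i}$ decreases in $\ell_i$, so $\mu(\varphi(\ell_i)^2)\le\mu_{-i}(\varphi(\ell_i)^2)$. Jensen's inequality gives $0\le-\pi_i\le\mu_{-i}(\ell_i)$. Therefore
$$
\mathbb E\mu(\varphi(\ell_i)^2)\le B,\qquad\mathbb E\pi_i^4\le C,\qquad\mathbb E\Delta_n^4\le C. \tag{1}
$$

Set $V=W$; a smaller value will be used for Proposition 2. By (1) and Lemma 7, we may assume that $V$ is large. Define
$$
\eta=(\log V)^{-1/2},\qquad\alpha=\eta^{1/5},\qquad R=-\log(6\alpha),\qquad M=\varphi(R)^{1/4}.
$$
Then $1\le M\le\alpha^{-1/2}$. Both statements follow if we bound the left side of the theorem by $CM^{-1/4}$. We write $\operatorname{av}_n$ for the average over $N\le n\le N+W+1$.

**Step 1: the perturbed model.** Draw $\theta$ from the posterior and set $u_i=\ell_i+E_i$, where the $E_i$ are independent standard exponentials. From now on $\mu$ denotes the joint law
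$$
\mu(d\theta,du)\propto\Pi(d\theta)\prod_{i=1}^ne^{-u_i}\mathbf 1\{u_i\ge\ell_i\}\,du,
$$
and $\mu_{-i}$ is the same construction without $y_i$. Put
$$
L(\theta)=\int\varphi(\ell(\theta,y))\,p_t(dy),\qquad Q(x)=Mx+x^2,\qquad H_n=L(\theta)+\frac1N\sum_{i=1}^nQ(u_i).
$$
For $s>0$ define
$$
\delta=s/N,\qquad F_n=-\log\mu(e^{-sH_n}),\qquad \nu=e^{F_n-sH_n}\mu .
$$

By (i) and convexity, $(u,r)\mapsto\Pi(\ell_i\le u_i\text{ for all }i,\ L\le r)$ is log-concave. Integrating against $se^{-sr}dr$ and applying Prékopa's theorem shows that the density of $\nu^u$ is $e^{-\delta|u|^2}$ times a log-concave function. The same then holds for every marginal of $\nu^u$. Omitting $L$ shows that $\mu^u$ has a log-concave density.

Under $\nu$, the law of $\theta$ is proportional to $e^{-sL}\prod_if(\ell_i)\,\Pi(d\theta)$, where
$$
f(x)=\int_x^\infty e^{-z-\delta Q(z)}\,dz\le1 .
$$
Define $\nu_{-j}$ by omitting $y_j$, and let $\pi_j^s=\log\nu_{-j}(f(\ell_j))$. Both $\pi_n$ and $\pi_n^s$ are logarithms of ratios of normalizing constants, so
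$$
\pi_n^s-\pi_n=F_{n-1}-F_n. \tag{2}
$$

By (1), $\mathbb E\mu(H_n^2)\le CM^2$. As a function of $s$, $F_n$ is concave, vanishes at zero and has derivative $\nu(H_n)$. Hence $0\le F_n\le s\mu(H_n)$ and $\nu(H_n)\le\mu(H_n)$. Take expectations in the last inequality and use exchangeability. For $N-1\le n\le N+W+1$ this gives
$$
\mathbb E\nu(L)+\mathbb E\nu(u_1^2)\le CM,\qquad\mathbb E\nu(u_1)\le\mathbb E\mu(u_1)+C/M. \tag{3}
$$

Next, $\mathrm{KL}(\nu\|\mu)=F_n-s\,\partial_sF_n=-s^2\partial_s(F_n/s)$, so
$$
\int_{V^{1/8}}^{V^{1/4}}\frac{\operatorname{av}_n\mathbb E\,\mathrm{KL}(\nu\|\mu)}{s}\,\frac{ds}s\le CM .
$$
The interval has mass $(\log V)/8$ under $ds/s$. We can therefore fix a nonrandom $s\in[V^{1/8},V^{1/4}]$ such that
$$
\operatorname{av}_n\mathbb E\,\mathrm{KL}(\nu\|\mu)\le CM\eta^2s\le CM\eta k,\qquad\text{where }k=\lceil\eta s\rceil. \tag{4}
$$
For large $V$ we have $\delta\le V^{-3/4}$ and $k\le2\eta s\le N/2$. We write $\operatorname{av}_{n,j}$ for the further average over $1\le j\le k$.

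The quantity to be bounded is the gain from conditioning,
$$
\gamma_{j,n}=\mathbb E[-\pi_j-\mu(\log\Lambda_j)],\qquad\Lambda_j=\mu(e^{\ell_j}\mid u_{<j}).
$$
Since $e^{\pi_j}\Lambda_j$ is the density of $\mu_{-j}^{u_{<j}}$ with respect to $\mu^{u_{<j}}$,
$$
\gamma_{j,n}=\mathbb E\,\mathrm{KL}\big(\mu^{u_{<j}}\,\|\,\mu_{-j}^{u_{<j}}\big). \tag{5}
$$

**Step 2: comparison of conditional laws.** Given the data, apply the Knothe coupling to the laws of $(u_1,\dots,u_k)$ under $\mu$ and $\nu$. Let $a_j$ be the $\mu$-law of $u_j$ given $u_{<j}=X_{<j}$. Let $b_j$ be its $\nu$-law given $u_{<j}=Y_{<j}$. Expectations now include the coupling.

For every $x$,
$$
\mu(u_j>x\mid u_{<j})=\mu\big(\min(1,e^{\ell_j-x})\mid u_{<j}\big)\le e^{-x}\Lambda_j .
$$
Taking $x$ to be a quantile of $a_j$ shows that $\mathbb E\mu(\log\Lambda_j)\ge\mathbb E\Psi(a_j)$.

Apply Lemma 9 to $a_j$ and $b_j$. By (1) and (3),
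$$
\mathbb E(X_j-Y_j)\ge-C/M,\qquad \mathbb EX_j^2\le C,\qquad \mathbb EY_j^2\le CM.
$$
Lemma 8 and (4) give $\operatorname{av}_{n,j}\mathbb E(1-X_j'/Y_j')_+^2\le CM\eta$. By Cauchy–Schwarz,
$$
\operatorname{av}_{n,j}\mathbb E[\Psi(b_j)-\mu(\log\Lambda_j)]\le C\big(M^{-1}+\sqrt\alpha+\alpha^{-3/2}M\sqrt\eta\big)\le C/M. \tag{6}
$$
The last inequality uses $\sqrt\eta=\alpha^{5/2}$ and $\alpha M^2\le1$.

**Step 3: conditioning in the perturbed model.** Under $\nu$, the $u_i$ are independent given $\theta$. At a point $x\ge\ell_i$, the conditional density of $u_i$ is at most
$$
\Big(\int_0^{1/(1+x)}e^{-z-\delta(Mz+2xz+z^2)}\,dz\Big)^{-1}\le e^5(1+x),
$$
because $\delta M\le1$. Its relative entropy with respect to the standard exponential law therefore has $\nu$-mean at most $5+2\nu(u_i)$. By conditional independence, the mutual informations under $\nu$ satisfy
$$
I(u_{<j};u_{\ge j})\le I(u_{<j};\theta)\le\sum_{i<j}\big(5+2\nu(u_i)\big).
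$$
By (3), the right side has expectation at most $Ck$.

Talagrand's inequality for $\nu^{u_{\ge j}}$ gives
$$
\sum_{i=j}^n\nu\big[d_2^2(\nu^{u_i|u_{<j}},\nu^{u_i})\big]\le I(u_{<j};u_{\ge j})/\delta .
$$
By exchangeability, the terms on the left have equal expectations. Writing $\bar b_j=\nu^{u_j}$, we obtain $\mathbb Ed_2^2(b_j,\bar b_j)\le Ck/s\le C\eta$. Lemma 9 gives
$$
\mathbb E[\Psi(\bar b_j)-\Psi(b_j)]\le C\sqrt{\eta/\alpha}\le C/M. \tag{7}
$$

**Step 4: comparison of LOO scores.** By Jensen's inequality, for $x\ge0$,
$$
f(x)\ge e^{-x-\varepsilon(x)},\qquad\varepsilon(x)=\delta\int_0^\infty Q(x+z)e^{-z}\,dz\le C\delta M(1+x^2).
$$
Let $G(x)=\nu_{-j}(\ell_j\le x)$. We have $\nu(u_j>x\mid\theta)=f(\max(x,\ell_j))/f(\ell_j)$, and the density of $\nu^\theta$ with respect to $\nu_{-j}^\theta$ is $e^{-\pi_j^s}f(\ell_j)$. It follows that
$$
\nu(u_j>x)\ge f(x)\max\big(1,\,G(x)e^{-\pi_j^s}\big). \tag{8}
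$$
For large $V$ we have $\varepsilon(R)\le1$, and so $\nu(u_j>R)\ge e^{-R-1}>2\alpha$.

For $t\in[1-2\alpha,1-\alpha]$, the $t$-quantile $x$ of $\bar b_j$ therefore satisfies $x\ge R$. By Markov's inequality it also satisfies $x^2\le\nu(u_j^2)/\alpha$. Taking logarithms in (8) and averaging over $t$ gives
$$
\Psi(\bar b_j)\ge\max\big(0,\,-\pi_j^s+\log G(R)\big)-\bar\varepsilon,\qquad\bar\varepsilon=C\delta M\big(1+\nu(u_j^2)/\alpha\big).
$$
Here $\mathbb E\bar\varepsilon\le C/M$, by (3) and $\delta\le V^{-3/4}$.

Take $j=n$ and set $U=\min(-\pi_n^s,-\log G(R))\ge0$. By (2),
$$
-\pi_n-\Psi(\bar b_n)-\bar\varepsilon\le\min\big(-\pi_n,\ F_{n-1}-F_n+U\big). \tag{9}
$$
To bound $U$, let $A=\nu_{-n}(\varphi(\ell_n))$. Since $y_n$ is independent of $\nu_{-n}$, (3) at size $n-1$ gives $\mathbb EA\le CM$. Recall that $\varphi(R)=M^4$.

- If $A\le M^4/2$, Markov's inequality gives $-\log G(R)\le2A/M^4$.
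- If $A>M^4/2$, then $\sqrt A\le\sqrt2A/M^2$. Jensen's inequality gives $-\pi_n^s\le\nu_{-n}(\ell_n+\varepsilon(\ell_n))\le C\sqrt A+C\delta M(1+A)$.

In both cases $U\le CA/M^2+C\delta M(1+A)$, so $\mathbb EU\le C/M$.

The terms $F_{n-1}-F_n$ telescope:
$$
\operatorname{av}_n\mathbb E(F_{n-1}-F_n)\le\mathbb EF_{N-1}/W\le CMs/W\le C/M .
$$
By (9) and exchangeability,
$$
\operatorname{av}_{n,j}\mathbb E[-\pi_j-\Psi(\bar b_j)]\le C/M. \tag{10}
$$
Adding (6), (7) and (10) yields
$$
\operatorname{av}_{n,j}\gamma_{j,n}\le C/M. \tag{11}
$$

**Step 5: stability.** Fix $n>N$ and $j\le k$. Let $v=(u_3,\dots,u_{j+1})$, which has $j-1$ coordinates. Put $\pi_1'=\log p(y_1\mid y_{3:n})$ and
$$
T=e^R\mu(u_1>R\mid v)=\mu(e^{\min(\ell_1,R)}\mid v),\qquad T'=e^R\mu_{-2}(u_1>R\mid v).
$$
Both $T$ and $T'$ are at least one, and
$$
\Delta_n=\log(e^{\pi_1}T)-\log(e^{\pi_1'}T')+\log(T'/T). \tag{12}
$$
The function $e^{\pi_1}T$ is at most $d\mu_{-1}^v/d\mu^v$, and its $\mu$-mean is at least $1-\mu_{-1}(\ell_1>R)$. Hence
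$$
\mu\big(|e^{\pi_1}T-1|\big)\le2\,\mathrm{TV}(\mu^v,\mu_{-1}^v)+\mu_{-1}(\ell_1>R).
$$
The same bound holds for $e^{\pi_1'}T'$, with $y_2$ removed throughout.

We now integrate (12) under $\mu^v$, using $\min(1,|\log x|)\le2|x-1|$ and $|\log(T'/T)|\le|T'-T|$. For the middle term we change measure to $\mu_{-2}^v$. Writing $\mu_{-12}$ for the law without $y_1$ and $y_2$, we get
$$
\begin{aligned}
\min(1,|\Delta_n|)\le{}&4\,\mathrm{TV}(\mu^v,\mu_{-1}^v)+4\,\mathrm{TV}(\mu_{-2}^v,\mu_{-12}^v)+\mathrm{TV}(\mu^v,\mu_{-2}^v)\\
&+2\mu_{-1}(\ell_1>R)+2\mu_{-12}(\ell_1>R)+e^R\mu\big[\mathrm{TV}(\mu^{u_1|v},\mu_{-2}^{u_1|v})\big].
\end{aligned}\tag{13}
$$
By (5), exchangeability and the chain rule,
$$
\mathbb E\mu\big[\mathrm{KL}(\mu^{u_1|v}\|\mu_{-2}^{u_1|v})\big]=\gamma_{j+1,n}-\gamma_{j,n}.
$$
The inequalities of Pinsker and Markov therefore give
$$
\mathbb E\min(1,|\Delta_n|)\le C\Big(\sqrt{\gamma_{j,n}}+\sqrt{\gamma_{j,n-1}}+M^{-8}+e^R\sqrt{\gamma_{j+1,n}-\gamma_{j,n}}\Big).
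$$
Since $\Lambda_{k+1}\ge1$, the increments sum over $j\le k$ to $\gamma_{k+1,n}\le\mathbb E|\pi_1|\le C$. Also $e^R/\sqrt k\le C/M$, because $k\ge\eta V^{1/8}$. Averaging over $j$ and $n$ and using (11),
$$
\frac1W\sum_{n=N+1}^{N+W+1}\mathbb E\min(1,|\Delta_n|)\le CM^{-1/2}. \tag{14}
$$
By (1) and Cauchy–Schwarz, $\mathbb E\Delta_n^2\le C\,(\mathbb E\min(1,|\Delta_n|))^{1/2}$. The average of $\mathbb E\Delta_n^2$ over this range is thus at most $CM^{-1/4}$. Lemma 7 completes the proof. ∎

### Proof of Proposition 2

Take $V=\min(W,1/\kappa)$, and let $\omega_n=p(\tau\mid y_{1:n})$. Make every construction above conditionally on $\tau$, and include $\tau\sim\omega_n$ in the expectations at size $n$. Write $\pi_i^\tau$ and $\Delta_n^\tau$ for the conditional quantities.

The observations remain exchangeable jointly with $\tau$. The first bound in (1) holds because it holds for the full posterior. So does the second, because
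$$
d\omega_n/d\omega_{n-1}=e^{\pi_n^\tau-\pi_n} \tag{15}
$$
decreases in $|\pi_n^\tau|$, and the bound holds under $\omega_{n-1}$ by Jensen's inequality. Steps 1–3 therefore apply unchanged, and (9) holds for each $\tau$.

Let $\bar\omega=\min(\omega_n,\omega_{n-1})$. Integrate the second bound in (9) against $\bar\omega$ and the first against $\omega_n-\bar\omega$. Since $F_{n-1}$ and $U$ are nonnegative, the left side of (9) has expectation at most
$$
\mathbb E\omega_{n-1}(F_{n-1})-\mathbb E\omega_n(F_n)+\mathbb E\omega_{n-1}(U)+\mathbb E\int(F_n-\pi_n^\tau)\,d(\omega_n-\bar\omega).
$$
The first two terms telescope. The third is at most $C/M$ as before, because $\omega_{n-1}$ does not depend on $y_n$. By Cauchy–Schwarz, the fourth is at most $CMs\sqrt{\kappa_n}$, whose average is at most $CMV^{-1/4}\le C/M$. This proves (10), and hence (11).

Inequality (13) holds for each $\tau$. Its second, fourth and fifth terms are bounded by constants. They satisfy the earlier estimates when $\tau$ is drawn from the posterior of the corresponding reduced sample. Drawing $\tau$ from $\omega_n$ instead costs at most $C(\kappa_n+\kappa_{n-1})$. Thus (14) holds for $\Delta_n^\tau$.

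Finally, equivalent probability measures satisfy
$$
\int\min(1,|\log(d\omega/d\omega')|)\,d\omega\le4\,\mathrm{TV}(\omega,\omega').
$$
Applying this and (15) to both terms of $\Delta_n$ gives $\mathbb E\min(1,|\Delta_n^\tau-\Delta_n|)\le C(\kappa_n+\kappa_{n-1})$. So (14) holds for the full model, and the proof ends as before. ∎

### Proof of Proposition 3

Let $(c_{ij})$ be the posterior covariance matrix of the variables $w_i/\mu(w_i)$. Apply the Brascamp–Lieb inequality to the posterior law of $(x_{y_i}(\theta))_{i\le n}$. This gives $0\preceq(c_{ij})\preceq\operatorname{diag}(\beta_i)$. Hence $c_{ij}=\rho_{ij}\sqrt{\beta_i\beta_j}$ for a matrix $0\preceq\rho\preceq I$. In particular, $\sum_j\rho_{ij}^2\le1$.

For $i\ne j$,
$$
\Delta_{ij}:=\log\frac{p(y_i\mid y_{-i})}{p(y_i\mid y_{-i,-j})}=\log\frac{\mu(w_iw_j)}{\mu(w_i)\mu(w_j)}=\log(1+c_{ij}).
$$
If $c_{ij}\ge-1/2$, then $|\Delta_{ij}|\le2|c_{ij}|$. Otherwise $\Delta_{ij}<0$, and $|\Delta_{ij}|\le\min(|\pi_i|,|\pi_j|)$ because predictive densities are at most one.

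Put $z_i=\beta_i\sqrt{1+\pi_i^2}$. In both cases $\Delta_{ij}^2\le4\rho_{ij}^2z_iz_j\le2\rho_{ij}^2(z_i^2+z_j^2)$. Summing gives $\sum_{i\ne j}\Delta_{ij}^2\le4\sum_iz_i^2$, so $\mathbb E\Delta_n^2\le4K/(n-1)$. Likewise $\mathbb E\Delta_{n+1}^2\le4K/n$. Now apply Lemma 7. ∎

### Proof of Proposition 4

With $\pi_j$ in place of $\hat\pi_j$, the estimator is conditionally unbiased for the LOO score. Its expected subsampling variance is at most $(mn)^{-1}\sum_i\mathbb E(\pi_i-\tilde\pi_i)^2\le C/m$. It remains to bound $\mathbb E|\hat\pi_1-\pi_1|$.

Let $\bar w=e^{\pi_1-\hat\pi_1}$. Given the data, this is an average of $S$ independent copies of $e^{\pi_1+\ell_1}$, which has mean one. The part with $\ell_1>r$ has mean $\mu_{-1}(\ell_1>r)$, and the remaining part has second moment at most $e^r$. Taking $r=\frac12\log S$,
$$
\mathbb E|\bar w-1|\le2Br^{-4}+\sqrt{e^r/S}\le C(\log S)^{-4}.
$$
Since $\bar w\ge e^{\pi_1}$, Hölder's inequality gives
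$$
\mathbb E|\log\bar w|\le2\,\mathbb E|\bar w-1|+(\mathbb E\pi_1^4)^{1/4}\,\mathbb P(\bar w<1/2)^{3/4}\le C(\log S)^{-3}.\qquad∎
$$

### Proof of Proposition 5

This is a version of the random energy model (Derrida, 1981). Fix a small $c>0$ and let $J=\lceil e^{c^2N}\rceil$. Constants $C$ do not depend on $c$.

The counts $T_a=\#\{i:y_{ia}=1\}$, $a\le J$, are independent copies of $T\sim\mathrm{Bin}(n,1/2)$. Let $T_*$ be their maximum, first attained at $a_*$. The binomial large deviation rate at $1/2+x$ is $2x^2+O(x^4)$. Hence
$$
cn/4\le T_*-n/2\le2cn
$$
with probability tending to one, uniformly over $n\in[N,2N]$.

Let $b$ be the mass function of $T$. For $t\le n/2+3cn$ we have $b(t)/b(t+1)\le1+Cc$. For $t$ in the range of $T_*$ above, and large $N$, this gives
$$
\sum_{d\ge0}e^{-d}b(t-d)\le Cb(t),\qquad b(t)\le Cc\,\mathbb P(T>t).
$$
Put $Y=\sum_{a\ne a_*}e^{T_a-T_*}$. Given $a_*$ and $T_*=t$, each other count is conditioned on an event of probability at least $1/2$. Therefore $\mathbb E[Y\mid T_*=t]\le CcJ\,\mathbb P(T>t)$.

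A new copy of $T$ exceeds $T_*$ with probability at most $1/(J+1)$. By Markov's inequality, with probability $1-Cc^{1/3}-o(1)$ the maximum lies in the range above and $Y\le c^{2/3}$. We work on this event.

In case (a), the posterior weight of vertex $a$ is proportional to $e^{2T_a}$. The full posterior and every LOO posterior thus put mass at most $e^2Y^2\le e^2c^{4/3}$ outside $a_*$. In case (b), $T_*$ exceeds every other count by at least two, so every mode is the vertex $a_*$.

In both cases, all log predictive densities are within $Cc^{4/3}$ of the log-likelihood at $a_*$. Hence
$$
e_n\ge(2T_*-n)/n-Cc^{4/3}\ge c/4
$$
for small $c$. ∎

### Proof of Proposition 6

**The model.** Let $h$ be the largest integer with $2^hh^{12}\le N$. Put
$$
J=2^h,\qquad\zeta=1+1/h,\qquad r_d=6h^3\zeta^{2d}\quad(0\le d\le h),\qquad T=3r_h .
$$
Then $r_h\le6e^2h^3$. Consider the complete binary tree of depth $h$. Each node receives a real input $x$, and the root receives $r_0$.

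An internal node at depth $d$ has parameters $a_z,b_z\ge0$, indexed by $z\in\{-1,1\}^2$ and subject to
$$
\sum_za_z=\frac{\zeta r_d+x}2,\qquad\sum_zb_z=\frac{\zeta r_d-x}2 .
$$
It passes the input $x_i=\zeta\sum_z(a_z+b_z)z_i$ to its child $i\in\{1,2\}$. By induction, $|x|\le r_d$ at depth $d$. The node contributes the prior factor $\exp\big(\sum_z(a_z-b_z)z_1z_2\big)$, with Lebesgue measure on three of the $a_z$ and three of the $b_z$. The choice of the three does not affect this measure.

Leaf $j$, with input $x$, has a parameter $\xi_j\ge2x$ and contributes the prior factor $e^{x-\xi_j}$. The prior density is the exponential of an affine function on a polyhedron, and it is integrable. So (i) holds.

The covariate equals each of $1,\dots,J$ with probability $1/N$, and equals $0$ otherwise. Set
$$
\ell(\theta,j)=2(T-\xi_j)_+,\qquad\ell(\theta,0)=0.
$$
Then (ii) holds. So does (iii), since $\mathbb E\ell^4\le(J/N)(10r_h)^4\le(60e^2)^4$.

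**The marginal likelihood.** Let $n_j$ be the number of observations at $j$. Let $\sigma_j=1$ if $n_j\ge1$ and $\sigma_j=-1$ otherwise. Define
$$
g(0)=1,\qquad g(l)=e^{-T}\frac{2l}{2l-1}\quad(l\ge1).
$$
Direct integration over $\xi_j$ gives $g(n_j)e^{x\sigma_j}$, with relative error at most $e^{-r_h}$.

Suppose that the two subtrees of an internal node contribute the factor $e^{x_1\sigma_1+x_2\sigma_2}$, where $\sigma_1$ and $\sigma_2$ now denote their signs. Let $\chi=\sigma_1\sigma_2$. In the exponent, $a_z$ has coefficient $z_1z_2+\zeta z^\top\sigma$. This is largest at $z=\sigma$, where it equals $\chi+2\zeta$. The other three coefficients are smaller by $2\zeta+2\chi$, $2\zeta+2\chi$ and $4\zeta$. For $b_z$ the same holds with $-\chi$ in place of $\chi$.

Integrating over the six variables with $z\ne\sigma$ gives
$$
\frac{e^{2\zeta^2r_d}}{(2\zeta+2)^2(2\zeta-2)^2(4\zeta)^2}\;e^{x\chi}\,P_+P_- .
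$$
Here $P_\pm$ is the probability that three independent exponentials, with rates equal to the corresponding gaps, sum to at most $(\zeta r_d\pm x)/2$. The rates are at least $2/h$ and the thresholds are at least $3h^2$. Hence $P_\pm\ge1-3e^{-2h}$.

So the node contributes a constant times $e^{x\chi}$, with relative error at most $6e^{-2h}$, uniformly in $x$. We integrate from the leaves to the root. Since $2^he^{-2h}\to0$, we obtain, uniformly over all data sets of all sizes,
$$
\log p(y_{1:n})=\text{const}+\sum_{j=1}^J\log g(n_j)+r_0\prod_{j=1}^J\sigma_j+o(1). \tag{16}
$$

**The error.** Both scores are averages of differences of (16), so each term of (16) contributes separately to $e_n$.

The product of signs flips when we delete the only observation at a leaf, or add an observation at an empty leaf. Its contribution to $e_n$ is therefore
$$
2r_0\Big(\prod_j\sigma_j\Big)\Big(\frac{\#\{j:n_j=1\}}n+\frac{\#\{j:n_j=0\}}N\Big).
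$$
The expected absolute value of this is at least $2r_0(J/N)(1-1/N)^{2N}$. By the choice of $h$, that is at least a constant times $h^{-9}$.

The remainder in (16) is unaffected by observations at $0$, so it contributes $o(J/N)$ in $L^1$.

Finally, let $\psi(l)=\log(g(l+1)/g(l))$. The sum in (16) contributes
$$
D=\frac1n\sum_{j:\,n_j\ge1}n_j\psi(n_j-1)-\frac1N\sum_j\psi(n_j).
$$
We have $|\psi(0)|\le T$ and $|\psi(l)|\le l^{-2}$ for $l\ge1$. Changing one observation thus changes $D$ by at most $CT/N$, and the Efron–Stein inequality gives $\operatorname{Var}D\le CT^2/N$. The mean of the first term of $D$ equals the mean of the second at sample size $n-1$, so $|\mathbb ED|\le CT/N$. Hence $\mathbb E|D|\le Ch^3/\sqrt N$.

Combining the three contributions, and using $h\le\log_2N$, gives $\mathbb E|e_n|\ge c_0(\log N)^{-9}$. ∎
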